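\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{innerass}{Assumption}
\newenvironment{ass}[1]{\renewcommand\theinnerass{#1}\innerass}{\endinnerass}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\roman*)}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lambda^{*}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\up}{\overline{\theta}}
\newcommand{\hl}{\widehat{\ell}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fX}{\mathfrak{X}}

\begin{document}

\title[Almost sure growth of a parasite infection]{Almost sure growth of a parasite infection under arbitrary division and death rates}
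\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider dividing cells whose parasite load follows a diffusion with positive jumps and is shared at division. The division and death rates are bounded functions of the load, which need not be monotone, have a limit, or be related to each other. We compute the almost sure growth exponent of the number of infected cells by a variational formula of Parisi type. When the infection survives locally, we also obtain the number of cells with any given load, on the exponential scale. This yields the thresholds for recovery and for proliferation of the parasites. First moments do not predict these thresholds in general: a constant death rate, which changes no ratio of means, can turn proliferation into recovery.
\end{abstract}

\section*{Introduction}

A parasite living in dividing cells is passed from mother to daughters, and it modifies the rates at which its hosts divide and die. The basic question is whether the cell population \emph{recovers}, in the sense that the proportion of infected cells vanishes, or whether the parasites \emph{proliferate}, in the sense that most cells come to carry huge loads. We study this question in the branching model of Marguet and Smadi \cite{MS}, without imposing any shape on the division and death rates.

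The subject goes back to Kimmel \cite{Kimmel} and Bansaye \cite{Bansaye}. For loads following a Feller diffusion, Bansaye and Tran \cite{BT} found the recovery threshold when the division rate is constant, and obtained partial results for monotone rates. Marguet and Smadi \cite{MS} introduced general load dynamics and load-dependent deaths; see also \cite{MS2} for a constant division rate. The results of \cite{MS} require a pointwise inequality between the coefficients, or a linear division rate, or an identity which makes a power function an eigenfunction of the mean semigroup. In the last case they bear on ratios of expectations rather than on actual proportions. Laws of large numbers for structured populations \cite{Marguet,BW20,BBC} show that the population follows its mean when the mean semigroup is suitably ergodic. Without such a hypothesis, the sharpest results that we know of are those of Maillard and Tough \cite{MT}. They bound the almost sure growth of a branching Markov process by two generalised principal eigenvalues, and show that these two numbers can differ.

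We identify the almost sure growth itself. Let $1/h_\beta(x)$ be the mean number of cells which are the first of their lineage to reach the load $x$, discounted at rate $\beta$. This is a linear quantity. Along a fixed grid of loads $(x_k)$, we form
\[
\Gamma_n(\lambda)=\sup_{b_0<\beta_1\le\dots\le\beta_n\le\lambda}\ \sum_{k=1}^n\frac1{\beta_k}\ln\frac{h_{\beta_k}(x_k)}{h_{\beta_k}(x_{k-1})},
\]
where $b_0$ is the local growth rate of the infection when this rate is positive. The growth exponent of the number of infected cells is the threshold in $\lambda$ above which $\Gamma_n(\lambda)$ grows like $\ln x_n$ (Theorem \ref{th:exp}). A Legendre transform of $\Gamma_n$ gives the number of cells of every load at every large time (Theorem \ref{th:profile}). The thresholds for recovery and proliferation follow (Theorem \ref{th:phase}). They agree with the first moment prediction when the coefficients have limits, and in the model of \cite{BT} for an arbitrary division rate (Proposition \ref{prop:mean}). They disagree with it in general, even when the death rate is constant (Theorem \ref{th:death}).

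The method is to exchange the roles of load and time. The first passages at successive levels form a branching random walk in a varying environment, whose displacements are the passage times. Embeddings of this kind appear in \cite{Neveu,BH}, and Laplace transforms of hitting times are used in \cite{GF} for travelling fronts and in \cite{BW18} for growth-fragmentations. Optimisation over monotone parameters comes from generalised random energy models \cite{BK} and time-inhomogeneous branching random walks \cite{FZ,Mallein}, and our upper and lower bounds follow the pattern of these works. The principle that a trajectory only counts if it is populated at all intermediate times is central in \cite{BBHHR,CMMT}. In these last five papers the environment has a scaling limit. Here it has none, the generations are levels of load, and the lineages may go back and forth between levels.

Our results have limits. We assume bounded rates and bounded jumps, so that the linear division rate and the stable jumps of \cite{MS} are not covered. We do not treat the boundaries between phases. We also work on the exponential scale, and do not prove that the load distribution converges.

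Section \ref{sec:model} describes the model. Section \ref{sec:growth} contains the variational formula, and Section \ref{sec:prop} its consequences for proportions. Section \ref{sec:lines} develops the estimates on first passages, and the proofs are completed in Section \ref{sec:proofs}.

Throughout, $c$ and $C$ are positive constants which may change from line to line, and do not depend on the time, the load or the level. We write $\P_x$ for the law of a process started from the load $x$, and $\P=\P_1$.

\section{The population process}\label{sec:model}

\subsection{Load of a cell}
During the life of a cell, its load is a Markov process $\fX$ on $[0,\infty)$ with generator
\[
\mathcal Gf(x)=g(x)f'(x)+\sigma^2(x)f''(x)+p(x)\int_0^\infty\big(f(x+z)-f(x)-zf'(x)\big)\pi(dz).
\]
The functions $g$ and $p$ are locally Lipschitz, $p$ is nondecreasing, $\sigma$ is $1/2$-H\"older on compact sets, $g(0)=\sigma(0)=p(0)=0$, and $\int z^2\pi(dz)<\infty$. The state $0$ is absorbing. A cell is \emph{healthy} if its load is $0$, and \emph{infected} otherwise.

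\subsection{Division and death}
A cell of load $x$ dies at rate $q(x)$ and divides at rate $r(x)$, with $q$ measurable and $r$ locally Lipschitz. Its daughters receive the loads $\Theta x$ and $(1-\Theta)x$, where $\Theta\in(0,1)$ has the same law as $1-\Theta$. Let $Z_t$ be the point measure of the loads at time $t$, and let
\[
N_t=Z_t([0,\infty)),\qquad I_t=Z_t((0,\infty))
\]
be the numbers of cells and of infected cells. We start from one cell of load $1$, which is only a choice of unit.

\subsection{Assumptions}
\begin{ass}{AR}[Arbitrary Rates]\label{AR}
\leavevmode
\begin{enumerate}
\item The rates $r$ and $q$ are bounded, $\pi$ is carried by a bounded interval $(0,\bar z]$, and for all $x\ge0$,
\[
|g(x)|+p(x)\le Cx,\qquad cx\le\sigma^2(x)\le C(x+x^2).
\]
\item Either $\liminf_{x\to\infty}\sigma^2(x)/x^2>0$, or $\liminf_{x\to\infty}g(x)/x>0$ and $\liminf_{x\to\infty}r(x)>0$.
\item There is $a_0>1$ such that $\P(\Theta\le u/a_0)\le\frac12\P(\Theta\le u)$ for all $u\in(0,1]$.
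\end{enumerate}
\end{ass}
This assumption is in force in the whole paper, and the process is then well defined by \cite[Proposition 1.1]{MS}. Point ii) allows large loads to move in both directions. Its first case covers Feller diffusions in a Brownian environment, and its second case covers supercritical Feller diffusions. Point iii) holds for Beta laws, and for all laws supported away from $0$.

Let $Y$ be the Markov process with generator $\mathcal Af(x)=\mathcal Gf(x)+2r(x)\E[f(\Theta x)-f(x)]$. The mean semigroup of $Z$ has generator $\mathcal B=\mathcal A+r-q$. By the Many-to-One formula, the mean of a sum over lineages is an expectation for $Y$ with the weight $\exp\int(r-q)(Y_s)ds$.

\medskip\noindent\textbf{Running example.} We take $g(x)=12x$, $\sigma^2(x)=x$, $p=0$, a uniform $\Theta$, and a constant death rate $q\equiv q_0\in[0,1)$. The division rate $r$ has values in $[1,2]$ and equals $1$ on $[1/24,1]$.

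\section{Growth of the infection}\label{sec:growth}

\subsection{Local growth and first passages}
Healthy cells multiply at rate $\lambda_0=r(0)-q(0)$. The local growth rate of the infection is
\[
\ls=\sup_K\ \limsup_{t\to\infty}\frac1t\ln\E[Z_t(K)],
\]
where $K$ ranges over the compact subsets of $(0,\infty)$. We denote by $\cL$ the event of local survival, on which some such $K$ contains a load at arbitrarily large times.

For $x\ge1$, stop each lineage when its load first enters $[x,\infty)$. Let $L(x)$ be the set of stopped cells and $(T_u)$ their stopping times. For $\beta>\ls$, we define
\begin{equation}\label{eq:h}
\frac1{h_\beta(x)}=\E\Big[\sum_{u\in L(x)}e^{-\beta T_u}\Big]=\E\Big[e^{\int_0^{\tau_x}(r-q-\beta)(Y_s)ds};\ \tau_x<\infty\Big],
\end{equation}
where $\tau_x=\inf\{t:Y_t\ge x\}$. We shall see that $h_\beta(x)\in(0,\infty)$. When $p=0$, this is the usual scale function of the linear equation $\mathcal Bh=\beta h$.

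Let $A$ be a large constant, fixed in Lemma \ref{lem:move}, and let $x_k=A^{3k^2}$ for $k\ge0$. We set
\[
\ell_k(\beta)=\ln\frac{h_\beta(x_k)}{h_\beta(x_{k-1})},\qquad
\lo(\beta)=\liminf_{n\to\infty}\frac{\ln h_\beta(x_n)}{\ln x_n},\qquad
\up(\beta)=\limsup_{n\to\infty}\frac{\ln h_\beta(x_n)}{\ln x_n}.
\]
We are interested in infections which are able to grow.

\begin{ass}{SG}[Supercritical Growth]\label{SG}
One of the following holds.
\begin{itemize}
\item $\ls>0$. We then put $b_0=\ls$.
\item $\ls\le0$ and $\up(\delta)<0$ for some $\delta>0$. We then put $b_0=\delta/2$.
\end{itemize}
\end{ass}

\begin{rem}
Suppose that $\ls<0$. Since $\ln h_\beta(x)$ is concave in $\beta$ and $O(\ln x)$, Assumption \ref{SG} reads $\up(0)<0$. If on the contrary $\up(0)>0$, the infection dies out. Indeed, by Lemmas \ref{lem:local} and \ref{lem:small}, it can only survive by reaching every level $x$, which has probability at most $1/h_0(x)$.
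\end{rem}

\subsection{The variational formula}
For $\lambda>b_0$ and $n\ge0$, let
\begin{equation}\label{eq:Gamma}
\Gamma_n(\lambda)=\sup\Big\{\sum_{k=1}^n\frac{\ell_k(\beta_k)}{\beta_k}:\ b_0<\beta_1\le\dots\le\beta_n\le\lambda\Big\},
\end{equation}
with $\Gamma_0=0$, and let
\[
\Lambda=\inf\Big\{\lambda>b_0:\ \liminf_{n\to\infty}\frac{\Gamma_n(\lambda)}{\ln x_n}>0\Big\}.
\]

\begin{thm}\label{th:exp}
Under Assumption \ref{SG}, we have $0<\Lambda<\infty$ and
\[
\limsup_{t\to\infty}\frac1t\ln I_t\le\Lambda\quad\text{a.s.}
\]
Equality holds almost surely on an event $\cE$ of positive probability. If $\ls>0$, we can and do take $\cE=\cL$.
\end{thm}

In particular, $\Lambda$ depends neither on $A$ nor on $\delta$. The parameter $\beta_k$ is the rate at which time is traded against number of cells between the levels $x_{k-1}$ and $x_k$. A first moment computation uses the same rate everywhere. It may then count trajectories which lose all their cells at some level and make up for the loss higher up. A real population cannot do so, and the monotone sequence in \eqref{eq:Gamma} is the Lagrange multiplier of this constraint.

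When $\ls>0$, we can describe the whole distribution of loads. Let $\cC_n=[x_n,x_{n+1})$ and
\[
\Pi_n(t)=\inf_{\lambda>\ls}\lambda\big(t-\Gamma_n(\lambda)\big).
\]
This nondecreasing function of $t$ equals $-\infty$ if $t<\sup_\lambda\Gamma_n(\lambda)$, and is nonnegative otherwise.

\begin{thm}\label{th:profile}
Assume that $\ls>0$, and let $\eps\in(0,1)$. Almost surely on $\cL$, for all $t$ large enough and all $n\ge0$,
\begin{equation}\label{eq:profile}
\Pi_n\big((1-\eps)t\big)\le\ln Z_t(\cC_n)\le\Pi_n\big((1+\eps)t\big).
\end{equation}
Moreover, $\ln I_t=\max_n\Pi_n(t)+o(t)$ almost surely on $\cL$.
\end{thm}

Only the classes with $n=O(\sqrt t)$ are occupied at time $t$, and their logarithmic width is $O(\sqrt t)$. Thus \eqref{eq:profile} counts the cells of load $e^{y+o(t)}$ for every $y\ge0$. The last assertion gives the order of $I_t$ even when $t^{-1}\ln I_t$ has no limit.

\section{Proportions of infected cells}\label{sec:prop}

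\subsection{Recovery and proliferation}
Let $\cH$ be the event that some healthy cell has an infinite progeny. It has positive probability when $\lambda_0>0$. We write $\bar\lambda=\max(\lambda_0,\ls)$.

\begin{thm}\label{th:phase}
Suppose that Assumption \ref{SG} holds.
\begin{enumerate}
\item If $\Lambda<\lambda_0$, then $I_t/N_t\to0$ exponentially fast, a.s.\ on $\cH$. If $\Lambda>\lambda_0$, then $\limsup_{t\to\infty}I_t/N_t>0$ a.s.\ on $\cE$.
\item If $\Lambda>\bar\lambda$, there is $v>0$ such that
\[
\limsup_{t\to\infty}\frac{Z_t([e^{vt},\infty))}{N_t}=1\quad\text{a.s.\ on }\cE.
\]
\item Suppose that $\ls>\max(\lambda_0,0)$, and let $\theta^*=\lim_{\beta\downarrow\ls}\lo(\beta)$. If $\theta^*<0$, then $\Lambda>\bar\lambda$. If $\theta^*>0$, then $\Lambda=\ls$ and, for every $v>0$, $Z_t([e^{vt},\infty))/N_t\to0$ a.s.\ on $\cE$.
\end{enumerate}
\end{thm}

There are thus three phases: recovery, proliferation, and an intermediate phase in which the population does not recover but most loads stay subexponential. Proliferation is stated with an upper limit, as in \cite{BT}. The only parameters left out are the boundary cases $\Lambda=\lambda_0$ and $\theta^*=0$.

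\subsection{When first moments are right}
We compare $\Lambda$ with $\Lambda_{\rm mean}=\limsup_{t\to\infty}t^{-1}\ln\E[I_t]$, and with
\[
\Lambda^-=\inf\{\lambda>b_0:\up(\lambda)>0\},\qquad\Lambda^+=\inf\{\lambda>b_0:\lo(\lambda)>0\}.
\]

\begin{prop}\label{prop:mean}
Suppose that Assumption \ref{SG} holds.
\begin{enumerate}
\item We have $\Lambda^-\le\Lambda\le\Lambda_{\rm mean}\le\Lambda^+$.
\item Suppose that $g(x)/x$, $\sigma^2(x)/x^2$, $r(x)$ and $q(x)$ have limits $g_\infty$, $\sigma_\infty^2$, $r_\infty$ and $q_\infty$ at infinity, and let $\mathfrak m=g_\infty-\sigma_\infty^2+2r_\infty\E[\ln\Theta]$. Then
\[
\Lambda=\Lambda_{\rm mean}=\begin{cases}\max(\ls,r_\infty-q_\infty)&\text{if }\mathfrak m\ge0,\\ \ls&\text{if }\mathfrak m<0.\end{cases}
\]
In the second case, $\theta^*>0$. Assumption \ref{SG} holds exactly when the right-hand side is positive.
\item If $q\equiv0$, $g(x)=gx$ and $\sigma^2(x)\le Cx$, then $\Lambda=\Lambda_{\rm mean}=\Lambda^+$, whatever the division rate.
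\end{enumerate}
\end{prop}

Point ii) requires no speed of convergence. Point iii) covers the model of \cite{BT}, where the recovery threshold is therefore $r(0)=\Lambda^+$, with no monotonicity assumption on $r$.

\medskip\noindent\textbf{Running example.} We check in Section \ref{sec:proof-death} that $\ls\le1-q_0$. If $r$ has a limit, then $\mathfrak m=12-2r_\infty>0$ and $\Lambda=r_\infty-q_0$. The population recovers if $r_\infty<r(0)$, and the parasites proliferate if $r_\infty>r(0)$.

\subsection{The effect of a constant death rate}
A constant death rate multiplies all first moments at time $t$ by the same factor. It is invisible in ratios of means and in the trait of a typical cell given by the Many-to-One formula, as observed in \cite[Section 4.2]{MS}. It can nevertheless reverse the outcome of the infection.

\begin{thm}\label{th:death}
In the running example, there exist a division rate $r$ and $q_0\in(0,1)$ such that Assumption \ref{SG} holds for both $q\equiv0$ and $q\equiv q_0$, and:
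\begin{enumerate}
\item for $q\equiv0$, we have $\Lambda>\bar\lambda$, so that the parasites proliferate a.s.\ on $\cE$;
\item for $q\equiv q_0$, we have $0<\Lambda<\lambda_0$, so that the population recovers a.s.\ on $\cH$, and with positive probability $\cH$ occurs while $\limsup_t t^{-1}\ln I_t=\Lambda$;
\item the ratio $\E[Z_t([e^{vt},\infty))]/\E[N_t]$ is the same in both models, and its upper limit is $1$ for some $v>0$.
\end{enumerate}
\end{thm}

In ii), recovery is not due to the extinction of the infection. Proliferation in i) is driven by a minority of lineages which cross ranges of slow division unusually fast. Indiscriminate deaths remove this minority altogether, while expectations continue to count it. Both models satisfy Assumption PGCD of \cite{MS}. Hence, even under that assumption, no criterion based on ratios of means alone can decide the fate of the population.

\section{First passage lines}\label{sec:lines}

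We fix $\gamma=1+\sup_{x>0}|g(x)|/x$. The total load, multiplied by $e^{-\gamma t}$, is a nonnegative supermartingale. In particular, $\ls<\gamma$, and almost surely all loads at time $t$ are smaller than $e^{(\gamma+1)t}$ for $t$ large. We often use without comment that the progeny of a cell is dominated by a Yule process.

\subsection{Moving a cell}
For $x,y>0$, let $d(x,y)=1+|\ln(x/y)|$ and $J_y=[y/A,Ay]$.

\begin{lemma}\label{lem:move}
There is $A>1+\bar z$ with the following property. For every $\eta\in(0,1]$, there is $C$ such that for all $x,y\ge\eta$, under $\P_x$:
\begin{enumerate}
\item with probability at least $e^{-Cd(x,y)}$, some cell has load exactly $y$ before time $Cd(x,y)$;
\item if $x,y\ge1$ and $|x-y|\le\bar z$, then with probability at least $1/C$, some cell has load exactly $y$ before time $C$, and no load has exceeded $Ay$ until then;
\item if $y\ge1$ and $s\ge Cd(x,y)$, then with probability at least $e^{-Cs}$, some cell is alive with a load in $J_y$ during the whole of $[s,s+1]$.
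\end{enumerate}
\end{lemma}

\begin{proof}
Given the path of $\fX$, a cell neither divides nor dies during a time $T$ with probability at least $e^{-CT}$. Moreover, as long as $\fX\ge1$, the process $\ln\fX$ has a bounded drift, and the bracket of its martingale part grows at bounded speed.

i) By iteration, we may assume that $|\ln(x/y)|\le1$. Let $f$ be positive and convex, with $gf'+\sigma^2f''\ge cf$ on an interval $(u,w)$. Then $\mathcal Gf\ge cf$ there. The process $\fX$ leaves the interval either exactly at $u$, or in $[w,w+\bar z]$. By Dynkin's formula, the mean value of $f$ at the exit is at least its initial value, and the mean exit time is at most $C\sup f/\inf f$, the extrema being taken over $[u,w+\bar z]$. In each of the following cases, this shows that the exit occurs on the side where $f$ is large, within a bounded time, with probability bounded below. We call $y$ \emph{regular} if the first case of \ref{AR} ii) holds, or if $y$ is smaller than a large constant. Then $\sigma^2(z)\ge cz^2$ on the intervals considered. The exponent $\nu$ below is a large constant.
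\begin{itemize}
\item If $y<x\le y+\bar z$, take $f(z)=e^{-\nu(z-y)}$ on $(y,y+\bar z+1)$, and use $\sigma^2(z)\ge cz$. The process hits $y$.
\item If $u_0y\le x<y$, for a fixed $u_0\in(0,1/e]$, work on $(u_0y/2,y)$. Take $f(z)=(z/y)^\nu$ if $y$ is regular, and $f(z)=z/y$ otherwise. The process reaches $[y,y+\bar z]$, and the first case applies.
\item If $y<x\le ey$ and $y$ is regular, take $f(z)=(z/y)^{-\nu}$ on $(y,2ey)$. The process hits $y$.
\end{itemize}
There remains the case where $y<x\le ey$ and $y$ is not regular, so that $r\ge c$ on the relevant range. With probability bounded below, the cell divides three times in a short time, while the load varies by a factor at most $e^{1/10}$ between divisions. Following the smaller daughter each time, we reach $[u_0y,y)$ with probability bounded below, for a suitable $u_0$. The second case then applies.

ii) By the maximal inequality for the total load, some load exceeds $Ay$ before time $T$ with probability at most $e^{\gamma T}(1+\bar z)/A$. Apply i) with $\eta=1$, and take $A$ large.

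iii) Let $T$ be the time bound given by i) for $\eta=1$ and $|\ln(x/y)|\le1$. Choose $t_0>0$ and $A_1\ge e$ such that, from any $y'\ge A_1$, with probability at least $1/2$, $\fX$ stays in $[y'/e,ey']$ until time $t_0$ and in $[y'/A_1,A_1y']$ until time $t_0+T+1$. Take $A\ge A_1^2$ and $y'=y\vee A_1$. First reach $y'$ by i). Then alternately wait for a time $t_0$ and return to $y'$ by i). After at most $s/t_0$ cycles, each of which succeeds with probability bounded below, a visit to $y'$ occurs in $[s-t_0-T,s]$. From this visit on, let the cell stay in $[y'/A_1,A_1y']\subset J_y$.
\end{proof}

\subsection{Local estimates}
Let $U_s(K)$ be the number of cells whose load lies in $K$ at some time of $[s,s+1]$. The point of the next lemma is that its bound is uniform in the position of $K$.

\begin{lemma}\label{lem:local}
The rate $\ls$ is finite. Let $K\subset[\eta,\infty)$ be a compact interval and $d=d(\min K,\max K)$. Then, with $C$ depending only on $\eta$,
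\[
\E_x[U_s(K)]\le e^{\ls s+Cd},\qquad x\in K,\ s\ge0.
\]
Moreover, for every $b<\ls$, there is $s_0>0$ such that $\inf_{w\in J_1}\E_w[Z_{s_0}(J_1)]\ge e^{bs_0}$.
\end{lemma}

\begin{proof}
Let $\lambda'=\limsup_t t^{-1}\ln\E[Z_t(J_1)]$, which is finite by Lemma \ref{lem:move} iii). Under $\P_x$, stop each lineage at its first visit to $K$ during $[s,s+1]$, and let $M$ be the mean number of stopped cells. Then $\E_x[U_s(K)]\le CM$.

Put $y=x\vee1$ and start from $w\in J_y$. Bring one cell to $x$ by Lemma \ref{lem:move} i), let it produce the stopped cells, and apply Lemma \ref{lem:move} iii) to each of them. For some $s'=s+O(d)$ with $s'>s$, we get
\begin{equation}\label{eq:loop}
\inf_{w\in J_y}\E_w[Z_{s'}(J_y)]\ge Me^{-Cd}.
\end{equation}
We iterate this inequality, and connect $J_y$ with $J_1$ at both ends by Lemma \ref{lem:move} iii). This gives $\lambda's'\ge\ln M-Cd$, which is the announced bound with $\lambda'$ in place of $\ls$. In turn, this bound shows that $\ls=\lambda'$. The last assertion is \eqref{eq:loop} for $K=J_1$, $x=1$ and a suitable large $s$.
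\end{proof}

\begin{lemma}\label{lem:small}
For every $x>0$, there is $C$ such that for all integers $j\ge0$,
\[
\E_x[U_j((0,1])]\le Ce^{\ls j},\qquad\E_x[U_j([0,1])]\le C(j+1)e^{\bar\lambda j}.
\]
\end{lemma}

\begin{proof}
As $\sigma^2(z)\ge cz$, the function $f(z)=\sqrt z$ satisfies $\mathcal Af\le-1$ near $0$. Optional stopping gives $\P_z(Y_1>0)\le C\sqrt z$. We may thus fix $\eta\in(0,1)$ such that $\E_z[I_1]\le e^{\ls-1}$ for all $z\le\eta$.

Let $f_j$ be the mean number of lineages which are above $\eta$ at time $j$ and enter $[0,\eta]$ before time $j+1$, counted at their first entrance. An entrance occurs either continuously or at a division. By \ref{AR} iii), entrances below $\eta/a_0$ account for at most half of the intensity. Hence $f_j\le2\E_x[U_j([\eta/a_0,\eta])]\le Ce^{\ls j}$. The means $a_j=\E_x[Z_j((0,\eta])]$ and $a'_j=\E_x[Z_j(\{0\})]$ satisfy
\[
a_{j+1}\le e^{\ls-1}a_j+Cf_j,\qquad a'_{j+1}\le e^{\lambda_0}a'_j+C(a_j+f_j).
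\]
Therefore $a_j\le Ce^{\ls j}$ and $a_j'\le C(j+1)e^{\bar\lambda j}$. Finally, a cell counted in $U_j((0,1])$ either visits $[\eta,1]$, or descends from a cell counted in $a_j$ or $f_j$. For $U_j([0,1])$, we add the descendants of the cells counted in $a_j'$.
\end{proof}

\begin{lemma}\label{lem:seed}
Assume that $\ls>0$. Then $\P(\cL)>0$. For every $b'\in(0,\ls)$ there is $s_0>0$ such that, a.s.\ on $\cL$, $Z_s(J_1)\ge e^{b's}$ for all large multiples $s$ of $s_0$.
\end{lemma}

\begin{proof}
Take $b'<b''<b<\ls$, and $s_0$ as in Lemma \ref{lem:local}. By Chebyshev's inequality, $N$ cells in $J_1$ produce at least $Ne^{b''s_0}$ cells in $J_1$ after a time $s_0$, with probability at least $1-C/N$. If $N$ is large enough, this happens at all subsequent steps with probability at least $1/2$.

Let $K\subset(0,\infty)$ be compact. By Lemma \ref{lem:move} iii), Lemma \ref{lem:local} and the Paley--Zygmund inequality, a cell with load in $K$ produces $N$ cells in $J_1$, at some multiple of $s_0$, with probability bounded below. So the event of the statement has conditional probability at least $c_K>0$ whenever $K$ is occupied. L\'evy's zero-one law concludes the proof.
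\end{proof}

\subsection{Discounted first passages}
For $z,x\ge1$, let $\varphi_\beta(z,x)=\E_z[\sum_{u\in L(x)}e^{-\beta T_u}]$. If $z\le x$, the cells of $L(x)$ have loads in $[x,x+\bar z]$. For $z\le x$ and $\beta\ge0$, the supermartingale above and Lemmas \ref{lem:move} and \ref{lem:local} give
\begin{equation}\label{eq:phi}
\varphi_\gamma(z,x)\le\frac zx,\qquad\varphi_\beta(z,x)\ge e^{-C(1+\beta)d(z,x)},\qquad
\E_z\big[\#\{u\in L(x):T_u\in[j,j+1]\}\big]\le e^{\ls j+Cd(z,x)}.
\end{equation}
In particular $h_\beta(x)\in(0,\infty)$ for $\beta>\ls$.

Let $z,z'\in[x_{k-1},x_{k-1}+\bar z]$. Since $Az'<x_k$, Lemma \ref{lem:move} ii) gives $\varphi_\beta(z,x_k)\ge e^{-C(1+\beta)}\varphi_\beta(z',x_k)$. Decomposing $\varphi_\beta(1,x_k)$ along $L(x_{k-1})$, we deduce that
\begin{equation}\label{eq:harnack}
\big|\ell_k(\beta)+\ln\varphi_\beta(z,x_k)\big|\le C(1+\beta),\qquad z\in[x_{k-1},x_{k-1}+\bar z],\ \beta>\max(\ls,0).
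\end{equation}
Hence $|\ell_k(\beta)|\le Ck$, locally uniformly in $\beta$.

From now on, Assumption \ref{SG} holds whenever $b_0$ or $\Gamma_n$ appears. By \eqref{eq:harnack}, $\ell_k(\beta)\le\ell_k(\lambda)+C_\lambda$ for $b_0<\beta\le\lambda$. A summation by parts in \eqref{eq:Gamma} then gives the second inequality in
\begin{equation}\label{eq:abel}
\frac{\ln h_\lambda(x_n)}\lambda\le\Gamma_n(\lambda)\le\frac{\ln h_\lambda(x_n)}\lambda+\Big(\frac1{b_0}-\frac1\lambda\Big)\max_{0\le k\le n}\ln h_\lambda(x_k)+C_\lambda n,
\end{equation}
and the first one comes from a constant sequence. It follows that $\Lambda^-\le\Lambda\le\Lambda^+$. Since $h_\gamma(x)\ge x$, we also have $b_0<\gamma$, $\Gamma_n(\gamma)\ge\gamma^{-1}\ln x_n$ and $\Lambda\le\gamma$.

The next proposition is the upper bound in both main theorems.

\begin{prop}\label{prop:upper}
There is $C$ with the following property. Let $\lambda=\lambda(j,n)>b_0$ be any deterministic family. Almost surely, for all large integers $j$, we have $U_j(\cC_n)=0$ for $n>C\sqrt j$, and
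\[
\ln U_j(\cC_n)\le\lambda\big(j-\Gamma_n(\lambda)+C\sqrt j\big)\quad\text{for all }n\ge0.
\]
\end{prop}

\begin{proof}
The first assertion follows from the bound on the total load. Fix $n$ and $b_0<\beta_1\le\dots\le\beta_n\le\beta_{n+1}=\lambda$. Let
\[
V=\Big(\sum_{u\in L(x_n)}e^{-\lambda T_u}\Big)^{1/\lambda},\qquad v_k=\sup_{z\in[x_k,x_k+\bar z]}\E_z[V^{\beta_{k+1}}]^{1/\beta_{k+1}},
\]
so that $v_n=1$. Start from $z\in[x_{k-1},x_{k-1}+\bar z]$, and let $V_u$ be the analogue of $V$ for the progeny of $u\in L(x_k)$. As $\beta_k\le\lambda$,
\[
V^{\beta_k}=\Big(\sum_{u\in L(x_k)}e^{-\lambda T_u}V_u^\lambda\Big)^{\beta_k/\lambda}\le\sum_{u\in L(x_k)}e^{-\beta_kT_u}V_u^{\beta_k}.
\]
Take expectations, and use Jensen's inequality, which applies because $\beta_k\le\beta_{k+1}$. By \eqref{eq:harnack}, we get $v_{k-1}\le e^{-\ell_k(\beta_k)/\beta_k+C}v_k$, where $C$ does not depend on the sequence. We multiply these inequalities, apply Jensen's inequality once more, and optimise over the sequence:
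\begin{equation}\label{eq:frac}
\E[V^{b_0}]^{1/b_0}\le e^{-\Gamma_n(\lambda)+Cn}.
\end{equation}
Every cell counted in $U_j(\cC_n)$ descends from some $u\in L(x_n)$ with $T_u\le j+1$. Since $\lambda\ge\max(\ls,0)$, Lemma \ref{lem:local} gives, conditionally on the history up to $L(x_n)$,
\begin{equation}\label{eq:cond}
\E\big[U_j(\cC_n)\,\big|\,L(x_n)\big]\le e^{C(n+1)}e^{\lambda(j+1)}V^\lambda.
\end{equation}
By Markov's inequality, outside an event of probability $e^{-b_0\sqrt j}+e^{-\sqrt j}$, the variables $V$ and $U_j(\cC_n)$ exceed the right-hand sides of \eqref{eq:frac} and \eqref{eq:cond} by a factor at most $e^{\sqrt j}$. These probabilities are summable over $j$ and $n\le C\sqrt j$. The additive errors are absorbed in $C\lambda\sqrt j$, because $\lambda>b_0$.
\end{proof}

\subsection{An embedded branching random walk}\label{sec:walk}
Fix $b_0<b<\gamma<\bar b$. In this subsection, constants may depend on $b$ and $\bar b$.

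An \emph{individual of generation $k$} is a cell, taken at a time when its load is exactly $x_k$. We define the children of an individual of generation $k-1$ as follows. In its progeny, consider the cells of $L(x_k)$ which are stopped within a time $Rk$. For each of them, keep the first descendant whose load is exactly $x_k$, provided that it appears within the bounded time of Lemma \ref{lem:move} ii). The children have independent progenies. We obtain a branching random walk in a varying environment, whose displacements are the delays between births.

Let $\mu_k$ be the intensity of the delays in generation $k$, and $\hl_k(\beta)=-\ln\int e^{-\beta\tau}\mu_k(d\tau)$. This function is smooth, nondecreasing and concave. By \eqref{eq:phi} and $b>\ls$, we can fix $R$ so large that the passage times exceeding $Rk$ contribute at most half of $\varphi_\beta(x_{k-1},x_k)$, for all $k\ge1$ and $\beta\in[b,\bar b]$. With \eqref{eq:harnack}, this gives
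\begin{equation}\label{eq:hat}
|\hl_k-\ell_k|\le C\ \text{ and }\ |\hl_k|\le Ck\ \text{ on }[b,\bar b],\qquad\hl_k(\gamma)\ge\ln(x_k/x_{k-1}).
\end{equation}
The delays in generation $k$ are at most $Ck$, and the number of children has second moment at most $e^{Ck}$.

Given $0\le m\le n$ and $\beta_{m+1},\dots,\beta_n\in[b,\bar b]$, we set, for $m\le i\le n$,
\[
F=\sum_{k=m+1}^n\frac{\hl_k(\beta_k)}{\beta_k},\qquad\bar\tau=\sum_{k=m+1}^n\hl_k'(\beta_k),\qquad S_i=\sum_{k=m+1}^i\big(\beta_k\hl_k'(\beta_k)-\hl_k(\beta_k)\big).
\]
One should think of a route of duration $\bar\tau$, along which the number of cells is multiplied by $e^{S_i}$ at level $i$. The next lemma states that the route is followed if we start with enough cells.

\begin{lemma}\label{lem:second}
Let $D\ge-\min_iS_i$, and let $\Delta\ge(n+1)^{7/4}$ be larger than some constant. Start with $N\ge e^{D+3\Delta}$ individuals of generation $m$. With probability at least $1-16e^{-\Delta}$, they have at least $Ne^{S_n-2\Delta}$ descendants in generation $n$ whose total delay lies in $[\bar\tau-\Delta,\bar\tau+\Delta]$.
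\end{lemma}

\begin{proof}
Consider one ancestor. To a descendant $u$ in generation $i$, with successive delays $(\tau_k)$, give the weight $w(u)=\prod_{k=m+1}^ie^{-\beta_k\tau_k+\hl_k(\beta_k)}$. Call $u$ in generation $n$ \emph{good} if its total delay is within $\Delta$ of $\bar\tau$ and if, for every $i$, its ancestor in generation $i$ has weight at most $e^{-S_i+\Delta}$. Let $W$ be the total weight of the good individuals.

The mean of $W$ is the probability of these conditions when the $\tau_k$ are independent, with laws $e^{-\beta_k\tau+\hl_k(\beta_k)}\mu_k(d\tau)$. These variables have means $\hl_k'(\beta_k)$, and their variances add up to at most $Cn^3$. Kolmogorov's maximal inequality thus gives $\E[W]\ge1/2$.

For the second moment, we sort the pairs of good individuals by the generation $i$ of their last common ancestor. The weights in each generation have total mean $1$, and this ancestor has weight at most $e^{D+\Delta}$. Hence $\E[W^2]\le(n+1)e^{Cn}e^{D+\Delta}\le e^{D+2\Delta}$. By Chebyshev's inequality, the sum of $N$ independent copies of $W$ is at least $N/4$ with probability at least $1-16e^{-\Delta}$. It remains to recall that a good individual has weight at most $e^{-S_n+\Delta}$.
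\end{proof}

We now choose the route. Consider sequences
\begin{equation}\label{eq:order}
b=\beta_m\le\beta_{m+1}\le\dots\le\beta_n\le\beta_{n+1}=\lambda\le\bar b.
\end{equation}
We say that such a sequence and a number $D$ form a \emph{balanced route} if $D+S_i\ge0$ for $m\le i\le n$, with equality whenever $\beta_i<\beta_{i+1}$. Its \emph{duration} is $t=D/b+\bar\tau$. Here $D/b$ stands for the time needed to produce $e^D$ cells by local growth.

\begin{lemma}\label{lem:route}
A balanced route of duration $t$ satisfies
\begin{equation}\label{eq:route}
D+S_n=\lambda(t-F),\qquad\gamma t\ge\ln(x_n/x_m).
\end{equation}
Moreover:
\begin{enumerate}
\item For fixed $\lambda\in(b,\bar b]$, a maximiser of $F$ under \eqref{eq:order} is balanced for $D=-\min_iS_i$. There is $i_0\in\{m,\dots,n\}$ such that $D\le\sum_{k=m+1}^{i_0}\hl_k(b)$.
\item For fixed $t$, a minimiser of $\lambda(t-F)$ under \eqref{eq:order} which has $\lambda<\bar b$ is balanced, with duration $t$, for some $D$.
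\end{enumerate}
\end{lemma}

\begin{proof}
We have $\hl_k'(\beta_k)=(\hl_k(\beta_k)+S_k-S_{k-1})/\beta_k$. Summing by parts,
\[
\frac Db+\bar\tau=F+\sum_{i=m}^n(D+S_i)\Big(\frac1{\beta_i}-\frac1{\beta_{i+1}}\Big)+\frac{D+S_n}\lambda,
\]
and the middle sum vanishes. By concavity, $\hl_k(\gamma)\le\gamma\hl_k'(\beta_k)-(S_k-S_{k-1})$. With \eqref{eq:hat}, we get $\ln(x_n/x_m)\le\gamma\bar\tau-S_n\le\gamma\bar\tau+D\le\gamma t$. This proves \eqref{eq:route}.

For the other assertions, note that the derivative of $F$ with respect to $1/\beta_k$ is $-(S_k-S_{k-1})$.

i) Suppose that $\beta_i<\beta_{i+1}$. If $l>i$, we may add a small constant to $1/\beta_k$ for $i<k\le l$. If $l<i$, we may subtract a small constant from $1/\beta_k$ for $l<k\le i$. In both cases \eqref{eq:order} is preserved, and maximality gives $S_l\ge S_i$. So $S_i=-D$. In particular, if $i_0$ is the last index with $\beta_{i_0}=b$, then $D=-S_{i_0}\le\sum_{k=m+1}^{i_0}\hl_k(b)$.

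ii) Let $\Phi$ be the minimum, and $D=\Phi-S_n$. The function $t-F-\Phi/\lambda$ is nonnegative under \eqref{eq:order}, and vanishes at the minimiser. Subtract a small $\eps$ from $1/\beta_k$ for $i<k\le n+1$. The function changes by $\eps(D+S_i)+o(\eps)$. This move is allowed for $\eps>0$, and also for $\eps<0$ if $\beta_i<\beta_{i+1}$. Hence the route is balanced. Comparing $D+S_n=\Phi$ with \eqref{eq:route} shows that its duration is $t$.
\end{proof}

\begin{prop}\label{prop:lower}
Assume that $\ls>0$. Let $\eps\in(0,1)$, and take $b$ close enough to $\ls$. For some pairs of integers $(j,n)$, choose deterministically a balanced route from $m=0$ to $n$, of duration at most $(1-\eps)j$. Almost surely on $\cL$, for all these pairs with $j$ large enough,
\[
\ln Z_t(\cC_n)\ge D+S_n\quad\text{for all }t\in[j,j+1].
\]
\end{prop}

\begin{proof}
Choose $b'<\ls<b$ with $b-b'\le\eps b'/2$, and $s_0$ as in Lemma \ref{lem:seed}. We have $n\le C\sqrt j$ by \eqref{eq:route}, and $D\le bj$. Put $\Delta=j^{9/10}$, and let $s$ be the largest multiple of $s_0$ below $j-\bar\tau-3\Delta$. Then $s\ge D/b+\eps j-4\Delta$, so that $b's\ge D+2c_1j$ for some $c_1>0$ and all large $j$.

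On the event $\{Z_s(J_1)\ge e^{b's}\}$, the three following steps succeed with conditional probability at least $1-Ce^{-\Delta}$.
\begin{itemize}
\item By Lemma \ref{lem:move} i) and Chebyshev's inequality, we get $e^{D+c_1j}$ individuals of generation $0$, with independent progenies, born during $[s,s+C]$.
\item By Lemma \ref{lem:second}, they have at least $e^{D+S_n+c_1j-2\Delta}$ descendants in generation $n$ born during $[j-5\Delta,j-\Delta]$.
\item By Lemma \ref{lem:move} iii), each of these has, with probability at least $e^{-C\Delta}$, a descendant which stays in $J_{Ax_n}\subset\cC_n$ during $[j,j+1]$. Since $D+S_n\ge0$, Chebyshev's inequality shows that at least $e^{D+S_n}$ of them do.
\end{itemize}
We conclude with the Borel--Cantelli lemma and Lemma \ref{lem:seed}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the results of Section \ref{sec:growth}}

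\begin{proof}[Proof of Theorem \ref{th:profile}]
For the upper bound, choose $\lambda(j,n)$ so that $\lambda((1+\eps)j-\Gamma_n(\lambda))$ is at most $\Pi_n((1+\eps)j)+1$ when this number is finite, and is negative otherwise. Proposition \ref{prop:upper} gives $\ln U_j(\cC_n)\le\Pi_n((1+\eps)j)$ for large $j$. Indeed $\lambda\ge\ls>0$, and an integer with a negative logarithm is zero.

For the lower bound, it suffices to show that $\ln Z_t(\cC_n)\ge\Pi_n((1-2\eps)j)$ for $t\in[j,j+1]$, when $\eps<1/2$. We may assume that the right-hand side is finite. Then $\Gamma_n(\lambda)\le(1-2\eps)j$ for all $\lambda$, and in particular $n\le C\sqrt j$. Take $b$ as in Proposition \ref{prop:lower}, $\bar b=3\gamma/\eps$ and $m=0$. Minimise $\lambda((1-\eps)j-F)$ under \eqref{eq:order}. By \eqref{eq:hat}, $F\le\Gamma_n(\lambda)+Cn$, so that for large $j$,
\[
\lambda\big((1-\eps)j-F\big)\ge\lambda\big((1-2\eps)j-\Gamma_n(\lambda)\big)+\lambda\eps j/2.
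\]
The constant sequence $\gamma$ shows that the minimum is at most $\gamma j$. Hence the minimiser has $\lambda\le2\gamma/\eps<\bar b$. By Lemma \ref{lem:route} ii), it is a balanced route of duration $(1-\eps)j$, and $D+S_n\ge\Pi_n((1-2\eps)j)$ by \eqref{eq:route}. Proposition \ref{prop:lower} now gives \eqref{eq:profile}.

Finally, let $\Pi=\max_n\Pi_n$, and note that $\Pi(t)\ge\Pi_0(t)=\ls t$. By \eqref{eq:profile} and Lemma \ref{lem:small}, a.s.\ on $\cL$, for large $t$,
\begin{equation}\label{eq:total}
\Pi((1-\eps)t)\le\ln I_t\le\Pi((1+\eps)t)+o(t).
\end{equation}
Take $\eps<1/4$, $j=\lfloor(1-3\eps)t\rfloor$ and $j'=\lceil(1+3\eps)t\rceil$. Healthy cells have no infected descendants, so Markov's inequality and the Borel--Cantelli lemma give $I_{j'}\le e^{C\eps t}I_j$ for large $t$. Applying \eqref{eq:total} at times $j'$ and $j$, we obtain $\Pi((1+\eps)t)\le\Pi((1-\eps)t)+C\eps t$. As $\eps$ is arbitrary, $\ln I_t=\Pi(t)+o(t)$.
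\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
We already know that $0<b_0\le\Lambda\le\gamma$. If $\lambda>\Lambda$, the sequence $\Gamma_n(\lambda)$ is bounded below. The upper bound then follows from Proposition \ref{prop:upper}, and from Lemma \ref{lem:small} for the loads smaller than $1$. For the lower bound, we take $\bar b=\gamma+1$.

\smallskip\noindent\emph{Case $\ls>0$.} If $\Lambda=\ls$, we apply Lemma \ref{lem:seed}. Otherwise, fix $\lambda\in(\ls,\Lambda)$ and $\eps>0$, and take $b<\lambda$ as in Proposition \ref{prop:lower}. There are infinitely many $n$ with $\Gamma_n(\lambda)\le\eps\ln x_n$. For each of them, take the route of Lemma \ref{lem:route} i) with $m=0$. Its duration $t$ is at least $\gamma^{-1}\ln x_n$, and $F\le2\eps\gamma t$ for large $n$. With $j=\lceil t/(1-\eps)\rceil$, Proposition \ref{prop:lower} and \eqref{eq:route} give $\ln I_j\ge\lambda(1-2\eps\gamma)t$ for large $n$, a.s.\ on $\cL$. We let $\eps\to0$ and $\lambda\uparrow\Lambda$.

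\smallskip\noindent\emph{Case $\ls\le0$.} Here $\Lambda\ge\Lambda^-\ge\delta$. Fix $b\in(b_0,\delta)$. Since $h_b\le h_\delta$, Assumption \ref{SG} and \eqref{eq:hat} give, for large $i$,
\begin{equation}\label{eq:neg}
-Ci^2\le\sum_{k=1}^i\hl_k(b)\le-ci^2.
\end{equation}
Let $G_m$ be the size of generation $m$ in the walk issued from the initial cell. We have
\[
\E[G_m]\ge\exp\Big(-\sum_{k=1}^m\hl_k(b)\Big)\ge e^{cm^2}
\]
for large $m$. The $m$-th increment of the martingale $G_m/\E[G_m]$ has variance at most $e^{Cm}/\E[G_{m-1}]$. This martingale is therefore bounded in $L^2$. Let $\cE$ be the event that its limit is positive, so that $\P(\cE)>0$.

Fix $\lambda\in(b,\Lambda)$ and a small $\eps>0$. The constants below do not depend on $\eps$. There are infinitely many $n$ with $\Gamma_n(\lambda)\le\eps^2n^2$. For these, let $m=\lceil\eps n\rceil$ and $\Delta=(n+1)^{7/4}$, and take the route of Lemma \ref{lem:route} i), with duration $t\ge cn^2$. That lemma and \eqref{eq:neg} give
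\[
D\le-cm^2-\sum_{k=1}^m\hl_k(b)\le Cm^2.
\]
Hence, on $\cE$, we have $G_m\ge e^{D+3\Delta}$ for large $n$. Completing the sequence by $\beta_k=b$ for $k\le m$ shows that $F\le\Gamma_n(\lambda)+Cm^2+Cn\le C\eps^2n^2$.

Generation $m$ is born before time $Cm^2$. By Lemma \ref{lem:second} and \eqref{eq:route}, at least $e^{\lambda t-C\eps^2n^2}$ individuals of generation $n$ are born between the times $\bar\tau-\Delta$ and $\bar\tau+\Delta+Cm^2$. Let $j=\lceil\bar\tau+2\Delta+Cm^2\rceil$, so that $|j-t|\le C\eps^2n^2$. By Lemma \ref{lem:move} iii), each of these individuals has an infected descendant at time $j$ with probability at least $e^{-C\eps^2n^2}$. Chebyshev's inequality yields $\ln I_j\ge(\lambda-C\eps^2)j$. All the failure probabilities are summable in $n$, and we let $\eps\to0$ and $\lambda\uparrow\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{th:phase}}

i) If $\Lambda<\lambda_0$, then on $\cH$ the population contains a surviving supercritical birth and death process, and $\liminf_te^{-\lambda_0t}N_t>0$. Theorem \ref{th:exp} gives the first claim.

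Given the past at an integer time $j$, $N_{j+1}$ is a sum of $N_j$ independent variables with bounded variances, and its mean is at most $e^{\lambda_0}N_j+CI_j$. By the Chebyshev and Markov inequalities, almost surely for large $j$,
\[
N_{j+1}\le e^{\lambda_0}N_j+CI_j+j\sqrt{N_j},\qquad\sup_{j\le t\le j+1}N_t\le j^2N_j.
\]
If $I_t/N_t\to0$, then for every $\eps>0$ we have $N_{j+1}\le(e^{\lambda_0}+2\eps)N_j+j^2/\eps$ eventually. Thus $\limsup_tt^{-1}\ln N_t\le\max(\lambda_0,0)$. On $\cE$, this is impossible when $\Lambda>\lambda_0$.

ii) By Lemmas \ref{lem:local} and \ref{lem:small},
\begin{equation}\label{eq:low}
\E\big[U_j([0,e^{v(j+1)}])\big]\le C(j+1)e^{(\bar\lambda+Cv)j},\qquad v\in(0,1).
\end{equation}
Choose $v$ with $\bar\lambda+Cv<\Lambda$. Almost surely, the number of loads below $e^{vt}$ grows with an exponent smaller than $\Lambda$. We conclude with Theorem \ref{th:exp}.

iii) If $\theta^*<0$, take $\beta>\ls$ with $\lo(\beta)<0$. For $\lambda\in(\ls,\beta)$, we have $h_\lambda\le h_\beta$, and \eqref{eq:abel} gives
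\[
\liminf_{n\to\infty}\frac{\Gamma_n(\lambda)}{\ln x_n}\le\frac{\lo(\beta)}\lambda+C\Big(\frac1\ls-\frac1\lambda\Big).
\]
This is negative for $\lambda$ close to $\ls$, so that $\Lambda>\ls=\bar\lambda$.

If $\theta^*>0$, then for every $\lambda>\ls$ we have $\lambda\Gamma_n(\lambda)\ge(\theta^*/2)\ln x_n$ for large $n$. Hence $\Lambda=\ls$. Moreover, Proposition \ref{prop:upper} gives $Z_t([e^{vt},\infty))\le e^{(\lambda-v\theta^*/3)t}$ for large $t$. On the other hand, $N_t\ge e^{\ls t-o(t)}$ on $\cL$, by \eqref{eq:profile} with $n=0$. It suffices to take $\lambda$ close to $\ls$. \qed

\subsection{Proof of Proposition \ref{prop:mean}}

i) We have seen that $\Lambda^-\le\Lambda$. The bound $\Lambda\le\Lambda_{\rm mean}$ follows from Theorem \ref{th:exp} and Markov's inequality. Taking expectations in \eqref{eq:cond} gives $\E[U_j(\cC_n)]\le e^{C(n+1)+\lambda(j+1)}/h_\lambda(x_n)$, which is summable in $n$ if $\lo(\lambda)>0$. With Lemma \ref{lem:small}, we get $\Lambda_{\rm mean}\le\Lambda^+$.

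ii) Let $\lambda_\infty=r_\infty-q_\infty$. As $z\to\infty$, the process $\ln(Y/z)$ under $\P_z$ converges in law to the L\'evy process $\xi$ with Laplace exponent
\[
\psi(\theta)=(g_\infty-\sigma_\infty^2)\theta+\sigma_\infty^2\theta^2+2r_\infty(\E[\Theta^\theta]-1).
\]
Indeed, the characteristics converge, and the positive jumps contribute $O(1/z)$ to the drift and to the bracket. The process $\xi$ has no positive jumps, $\psi(\infty)=\infty$ by \ref{AR} ii), and $\psi'(0+)=\mathfrak m$. Let $T$ be its first passage time above $\ln A$, and let $\beta>\max(\ls,0)$. By \eqref{eq:phi}, large passage times contribute uniformly little to $\varphi_\beta(z,A^{i+1})$ for $z\in[A^i,A^i+\bar z]$. The Many-to-One formula thus gives, uniformly in such $z$,
\begin{equation}\label{eq:levy}
\varphi_\beta(z,A^{i+1})\xrightarrow[i\to\infty]{}\E\big[e^{(\lambda_\infty-\beta)T};T<\infty\big]=:A^{-\theta(\beta)}\in(0,\infty).
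\end{equation}
Decomposing along the lines $L(A^i)$, we get $\lo(\beta)=\up(\beta)=\theta(\beta)$. This part does not use Assumption \ref{SG}.

If $\mathfrak m\ge0$, then $T<\infty$ almost surely, and $\theta(\beta)$ has the sign of $\beta-\lambda_\infty$. If $\mathfrak m<0$, let $\theta_0>0$ minimise $\psi$. Under the Esscher transform $\widehat\P$ of parameter $\theta_0$, the process $\xi$ is centred, so that $T$ is finite with infinite mean, and
\[
A^{-\theta(\beta)}=A^{-\theta_0}\,\widehat\E\big[e^{(\lambda_\infty-\beta+\psi(\theta_0))T}\big].
\]
Finiteness forces $\lambda_\infty-\beta+\psi(\theta_0)\le0$, whence $\theta(\beta)\ge\theta_0$. All the assertions now follow from i).

iii) Since $\mathcal Bf=gf$ for $f(x)=x$, we have $h_\lambda(x)\ge x$ for $\lambda\ge g$, and $\Lambda^+\le\max(g,b_0)$. Let $\lambda\in(b_0,\Lambda^+)$, so that $\ls<\lambda<g$. We must show that $\Lambda\ge\lambda$.

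Fix $k$, and put $\ell(\beta)=-\ln\varphi_\beta(x_{k-1},x_k)$ and $d=\ln(x_k/x_{k-1})$. The total load discounted at rate $g$, with the lineages stopped at $L(x_k)$, is a martingale. Since $g>\ls$, Lemmas \ref{lem:local} and \ref{lem:small} show that the cells not yet stopped contribute nothing to its mean in the limit. Hence $(x_k+\bar z)\varphi_g(x_{k-1},x_k)\ge x_{k-1}$, that is, $\ell(g)\le d+C$. Next, for $K$ large, $f(x)=x^2+Kx$ satisfies $\mathcal Bf\le2gf$, because $2\E[\Theta^2]\le1$ and $\sigma^2(x)+p(x)\le Cx$. Hence $\ell(2g)\ge2d-C$. By concavity,
\[
g\ell'(g)-\ell(g)\ge\ell(2g)-2\ell(g)\ge-C.
\]
The function $\beta\ell'(\beta)-\ell(\beta)$ is nonincreasing, and it equals $\beta^2(\ell(\beta)/\beta)'$. So $\ell(\beta)/\beta\le\ell(\lambda)/\lambda+C$ for $b_0<\beta\le\lambda$. By \eqref{eq:harnack}, $\Gamma_n(\lambda)\le\lambda^{-1}\ln h_\lambda(x_n)+Cn$. Since $\lo(\lambda)\le0$, we obtain $\Lambda\ge\lambda$. \qed

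\subsection{Proof of Theorem \ref{th:death}}\label{sec:proof-death}

We first bound $\ls$ in the running example. Let $f(x)=\min(\sqrt{24x},1,x^{-1/2})$, and suppose that $q_0=0$. On the three intervals delimited by $1/24$ and $1$, the ratio $\mathcal Bf/f$ is at most
\[
6-\frac1{4x}+\frac{r(x)}3,\qquad1,\qquad-6+\frac3{4x}+3r(x),
\]
respectively. It is thus at most $1$. Both kinks of $f$ are concave, so the It\^o--Tanaka formula gives $\E[\int f\,dZ_t]\le e^t$. For a general $q_0$, we obtain $\ls\le1-q_0$.

Let $(y_i)$ be a sequence with $y_1\ge10$, $y_{i+1}\ge10y_i$ and $y_{i+1}/y_i\to\infty$. For $x\ge1$, we take $r(x)=2$ when $\ln x$ belongs to one of the intervals $[y_i,2y_i]$, and $r(x)=1$ when $\ln x$ is at distance at least $1$ from all of them. We interpolate in between, and on $[0,1/24]$. The value $r(0)\in(1,2)$ will be chosen last.

For $a\in\{1,2\}$, let $\psi_a(\theta)=12\theta+a(1-\theta)/(1+\theta)$. This function is strictly convex on $(-1,\infty)$, with $\psi_a(-1/2)\le0$ and $\psi_a(0)=a$. For $\beta>0$, let $\Phi_a(\beta)$ be the largest root of $\psi_a=\beta$. Then $\Phi_a$ is increasing and strictly concave, and $\Phi_a(a)=0$.

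The convergence \eqref{eq:levy} holds along the levels which lie in a stretch where $r=a$, at a logarithmic distance from its ends tending to infinity. By the Esscher transform, the exponent in \eqref{eq:levy} is then $\Phi_a(\beta+q_0)$. The other levels have density zero, and each contributes a bounded factor by \eqref{eq:phi}. If $l(y)$ is the length of $[0,y]\cap\bigcup_i[y_i,2y_i]$, we thus have, for $\beta>\max(\ls,0)$ and $y=\ln x_n$,
\begin{equation}\label{eq:ex}
\ln h_\beta(x_n)=(y-l(y))\,\Phi_1(\beta+q_0)+l(y)\,\Phi_2(\beta+q_0)+o(y).
\end{equation}
If $\ls\le0$, this shows that $\up(\delta)<0$ for $\delta=(1-q_0)/2$. So Assumption \ref{SG} holds for every $q_0\in[0,1)$, with $b_0\le1-q_0$.

Let $\varrho\in(1,2)$ be the root of $\Phi_1+\Phi_2$. For $q_0=0$ and $\beta\in(1,2)$, \eqref{eq:ex} gives $\lo(\beta)=(\Phi_1(\beta)+\Phi_2(\beta))/2$. By Proposition \ref{prop:mean} iii), we then have $\Lambda=\Lambda_{\rm mean}=\varrho$.

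Now put $\beta=(\varrho-1)/2$, and consider
\[
H(q_0,\varrho')=\frac{\Phi_1(\beta+q_0)}\beta+\frac{\Phi_2(\varrho')}{\varrho'-q_0}.
\]
By strict concavity, $2\beta H(1,\varrho)=2\Phi_1((1+\varrho)/2)-\Phi_1(\varrho)-\Phi_1(1)>0$. We can therefore fix $q_0<1$ and $\varrho'\in(1,\varrho)$ such that $H(q_0,\varrho')>0$ and $1-q_0<\beta<\lambda$, where $\lambda=\varrho'-q_0$.

Given $n$, let $i$ satisfy $y_i\le y=\ln x_n<y_{i+1}$. In \eqref{eq:Gamma}, take $\beta_k=\beta$ if $\ln x_k\le y_i$, and $\beta_k=\lambda$ otherwise. Since $\Phi_2(\varrho')<0<\Phi_1(\varrho')$, \eqref{eq:ex} gives
\[
\Gamma_n(\lambda)\ge y_iH(q_0,\varrho')+(y-2y_i)^+\frac{\Phi_1(\varrho')}\lambda-o(y)\ge cy
\]
for large $n$. Hence $\Lambda\le\varrho'-q_0$ in the model with deaths.

The numbers $\varrho$, $\varrho'$ and $q_0$ do not depend on $r(0)$, which we now choose in $(\varrho',\varrho)$. Without deaths, $\Lambda=\varrho>r(0)=\bar\lambda$. With deaths, $0<\Lambda<r(0)-q_0=\lambda_0$. Theorem \ref{th:phase} gives the almost sure statements in i) and ii). With positive probability, the initial cell divides, one daughter founds an infinite healthy progeny, and the other one reaches the load $1$ and then realises $\cE$. This completes the proof of ii). Finally, iii) follows from \eqref{eq:low} and from $\Lambda_{\rm mean}>\bar\lambda$ in the model without deaths. \qed

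\end{document}
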